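\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\epsilon}
\newcommand{\wmu}{\widetilde{\mu}}

\title{Quasi-invariant means and extremal F\o lner sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a countable group act on a countable set with a weight function $w$.
Elek and Tim\'ar proved that the action has a $w$-invariant mean exactly when
it has a $w$-F\o lner sequence. We give a direct, one-page proof. Every point
divides its weight among its neighbors, and the points that are worst off
under an optimal division form a F\o lner set. The argument needs no
separation, flow or matching theorem and no decomposition into level sets.
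We also include self-contained proofs of their two theorems on weighted
hyperfiniteness and Zimmer amenability.
\end{abstract}

\section{Introduction}
\noindent
{\bf Quasi-invariant means.}
Let $X$ be a nonempty countable set with an action of a countable group
$\Gamma$. A {\it weight} is a function $w:X\to(0,\infty)$ such that
$$\rho(g,x):=\frac{w(gx)}{w(x)}$$
is bounded in $x$ for each $g\in\Gamma$. We write $w(A)=\sum_{x\in A}w(x)$.
A {\it mean} is a finitely additive probability measure defined on all
subsets of $X$. A mean $\mu$ is {\it $w$-invariant} if
$\mu(gA)=\int_A\rho(g,x)\,d\mu(x)$ for all $g\in\Gamma$ and $A\subseteq X$.
Equivalently,
\begin{equation}\label{inv}
\int_X f(gx)\rho(g,x)\,d\mu(x)=\int_X f\,d\mu
\qquad(g\in\Gamma,\ f\in l^\infty(X)).
\end{equation}
Indeed, the definition is the case $f={\bf 1}_{gA}$, and the general case
follows by linearity and uniform approximation.

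\begin{definition}
A sequence of nonempty finite sets $F_n\subseteq X$ is a $w$-F\o lner sequence
if $w(gF_n\cup F_n)/w(F_n)\to1$ for every $g\in\Gamma$.
\end{definition}

Our main purpose is to give a simple proof of the following theorem of Elek
and Tim\'ar \cite{ET}. For $w=1$ it is F\o lner's criterion \cite{Fol}.

\begin{theorem}\label{t1}
Let $w$ be a weight for an action of a countable group $\Gamma$ on a
countable set $X$. Then $X$ has a $w$-invariant mean if and only if it has a
$w$-F\o lner sequence.
\end{theorem}

The difficulty is to get finite sets out of a mean. In \cite{ET} the absence
of F\o lner sets is amplified to a doubling condition, a transportation
problem is solved by the Max Flow Min Cut Theorem and compactness, and the
solution is shown to exclude a mean. This is a weighted form of the proof by
Hall's theorem \cite{DSS},\cite{CGH}. The argument of Day and Namioka
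\cite{Day},\cite{Nam} can also be adapted to weights. It approximates the
mean by finitely supported functions, passes from weak to norm convergence by
the Hahn--Banach Theorem, and then decomposes a function into its level sets.
A third route turns an isoperimetric inequality into a bounded flow by
duality, as in the criterion of Block and Weinberger \cite{BW} (see \cite{OS}
for a weighted version).

The proof in Section \ref{s2} replaces these steps by one extremal choice.
Its only tool is the diagonal argument for bounded sequences of real numbers,
and it treats all countable groups at once. Two of its ideas are borrowed.
Integrating a transportation plan against the mean is taken from \cite{ET},
where the motivation is credited to Miller. That the most loaded vertices of
an optimal allocation on a finite graph form an extremal set is due to Hajek
\cite{Haj}; see also \cite{AS}, and \cite{CFP} for a related linear programming
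approach to F\o lner ratios inside a given finite set. What we add is to
divide the deficit of the $n$-th point of $X$ by $n$. This makes the set of
worst points finite and nonempty, so that one can optimize on the whole of
$X$ and read off the F\o lner set.

\vskip 0.2in
\noindent
{\bf Weighted hyperfinite graphs.}
Let $G$ be a connected graph of bounded degree. Following \cite{ET}, $G$ is
{\it weighted hyperfinite} if to each $\e>0$ there corresponds an integer
$K_\e$ as follows: whenever $L$ is a finite induced subgraph and
$v:V(L)\to[0,\infty)$, there is a set $M\subseteq V(L)$ with
$v(M)\leq\e\,v(V(L))$ such that no component of $L\setminus M$ has more than
$K_\e$ vertices.

\begin{theorem}[\cite{ET}]\label{t2}
If a finitely generated group is amenable or has finite asymptotic dimension,
then its Cayley graphs are weighted hyperfinite.
\end{theorem}

\noindent
{\bf Zimmer amenability.}
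Let $\beta\Gamma$ be the space of ultrafilters on $\Gamma$, and let $A_*$ be
the clopen set of those containing $A\subseteq\Gamma$. A mean $\mu$ on
$\Gamma$ determines a regular Borel probability measure $\wmu$ on
$\beta\Gamma$ with $\wmu(A_*)=\mu(A)$. If $\mu$ is $w$-invariant for the left
action, then $\wmu(gB)\leq\|\rho(g,\cdot)\|_\infty\,\wmu(B)$ for clopen sets
$B$, and by regularity for all Borel sets. So $\wmu$ is quasi-invariant.
As in \cite{ET}, the action is called {\it Zimmer amenable} if almost all
stabilizers are amenable and, off a null set, the orbit relation is an
increasing union of Borel equivalence relations with finite classes.

\begin{theorem}\label{t3}
Let $\Gamma$ be a finitely generated group with a weighted hyperfinite Cayley
graph, $w$ a weight on $\Gamma$, and $\mu$ a $w$-invariant mean. Then the
action of $\Gamma$ on $(\beta\Gamma,\wmu)$ is Zimmer amenable.
\end{theorem}

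In \cite{ET} this is stated for the means $\mu_{F,\omega}$ of Proposition
\ref{p21} below. The form above is also known: Sako \cite{Sako} showed that
weighted hyperfiniteness is equivalent to Property A, and then
\cite{HR},\cite{AR} apply. Theorems \ref{t2} and \ref{t3} are included for
completeness, and we claim no novelty for the ingredients of their proofs.
We derive both from one lemma, based on the random ordering method of
Calinescu, Karloff and Rabani \cite{CKR}.

\section{Quasi-invariant means}\label{s2}
We begin with the easy direction, where the argument is the usual one.

\begin{proposition}\label{p21}
Let $\{F_n\}_{n=1}^\infty$ be a $w$-F\o lner sequence and $\omega$ a
nonprincipal ultrafilter on $\N$. Then
$\mu_{F,\omega}(A):=\lim_\omega w(A\cap F_n)/w(F_n)$ is a $w$-invariant mean.
\end{proposition}

\begin{proof}
Clearly $\mu=\mu_{F,\omega}$ is a mean, and
$$\mu(gA)=\lim_\omega\frac{w(gA\cap F_n)}{w(F_n)},\qquad
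\int_A\rho(g,x)\,d\mu(x)=\lim_\omega\frac{w(gA\cap gF_n)}{w(F_n)}\,.$$
The two limits agree, because
\[
w(gF_n\triangle F_n)\leq w(gF_n\setminus F_n)
+\|\rho(g,\cdot)\|_\infty\,w(g^{-1}F_n\setminus F_n)=o(w(F_n)).\qedhere
\]
\end{proof}

\begin{proposition}\label{p22}
Suppose that $X$ has a $w$-invariant mean $\mu$. Then for every nonempty
finite $S\subseteq\Gamma$ and every $\lambda>1$ there is a nonempty finite
$F\subseteq X$ with $w(SF)<\lambda\,w(F)$.
\end{proposition}

\begin{proof}
Identify $X$ with a set of positive integers. A {\it plan} $\Psi$ is a family
of functions $\Psi_g:X\to[0,1]$, $g\in S$, with $\sum_{g\in S}\Psi_g=1$.
Under this plan each point $y$ sends the amount $\Psi_g(y)w(y)$ to $g^{-1}y$.
Thus $x$ receives $r(x)w(x)$ in total, where
$$r(x):=\sum_{g\in S}\Psi_g(gx)\rho(g,x)\,.$$
By (\ref{inv}) we have $\int r\,d\mu=\sum_g\int\Psi_g\,d\mu=1<\lambda$.
Hence the {\it deficit}
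$$D(x):=\frac{\lambda-r(x)}{x}$$
is positive somewhere. Since $D(x)\leq\lambda/x$, it has a maximum
$m(\Psi)>0$, and the set $F(\Psi)$ on which this maximum is attained is finite.

Some plan minimizes $m$. Indeed, by the diagonal argument a minimizing
sequence of plans has a pointwise convergent subsequence. Each $D(x)$ depends
continuously on finitely many values of the plan, so the limit plan has
$D(x)\leq\inf m$ for all $x$. Among the plans minimizing $m$, choose $\Psi$
so that $F:=F(\Psi)$ has as few points as possible.

\medskip
{\it Claim:} Every point of $SF$ sends all of its weight into $F$.
\medskip

Let $y=hx$ with $h\in S$ and $x\in F$, and suppose that $\Psi_g(y)>0$ for some
$g$ with $z:=g^{-1}y\notin F$. Decrease $\Psi_g(y)$ and increase $\Psi_h(y)$
by the same small amount, so that $y$ sends less to $z$ and more to $x$.
Then $D(x)$ drops below $m(\Psi)$, while $D(z)$ stays below $m(\Psi)$ and no
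other deficit changes. If $F=\{x\}$, the new plan has a smaller maximum.
Otherwise it has the same maximum, attained at fewer points. Both contradict
the choice of $\Psi$, which proves the claim.

So $F$ receives at least $w(SF)$. On $F$ we have $D>0$, that is, $r<\lambda$.
Therefore
\[
w(SF)\leq\sum_{x\in F}r(x)w(x)<\lambda\,w(F)\,.\qedhere
\]
\end{proof}

Now take finite sets $e\in S_1\subseteq S_2\subseteq\dots$ with union
$\Gamma$, and apply Proposition \ref{p22} to $S_n$ and $\lambda=1+1/n$.
The resulting sets $F_n$ form a $w$-F\o lner sequence, since
$F_n\subseteq gF_n\cup F_n\subseteq S_nF_n$ for $g\in S_n$. Together with
Proposition \ref{p21}, this proves Theorem \ref{t1}. \qed

\section{Weighted hyperfinite graphs}
Let $G$ be a connected graph on the vertex set $V$, with degrees at most $d$.
For $C\subseteq V$, let $\partial C$ be the set of vertices outside $C$ with a
neighbor in $C$, and put $C^+=C\cup\partial C$. A set $M\subseteq V$ is a
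{\it $K$-separator} if all components of $G\setminus M$ have at most $K$
vertices.

\begin{lemma}\label{l31}
Let $\{C_i\}$ be a countable family of subsets of $V$ of size at most $K$,
with repetitions allowed. Put
$$a(x)=|\{i:x\in C_i\}|,\qquad b(x)=|\{i:x\in\partial C_i\}|\,.$$
Suppose that $a$ is bounded, $a\geq1$ and $b\leq\e a$. Then for every mean
$\nu$ on $V$ there is a $K$-separator $M$ with $\nu(M)\leq\e$.
\end{lemma}

\begin{proof}
Each $C_i^+$ meets $C_j^+$ for a bounded number of indices $j$. So we can
color the indices greedily with finitely many colors, in such a way that
$i\neq j$ have different colors whenever $C_i^+$ meets $C_j^+$. Order the
colors uniformly at random. Of the $a(x)+b(x)$ indices $i$ with $x\in C_i^+$,
let $i(x)$ be the one whose color comes first, and set
$$M=\{x:x\in\partial C_{i(x)}\}\,.$$
If $x,y\notin M$ are adjacent, then $y\in C^+_{i(x)}$ and $x\in C^+_{i(y)}$,
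which forces $i(x)=i(y)$. Hence every component of $G\setminus M$ lies in a
single $C_i$, and $M$ is a $K$-separator. Each $x$ belongs to $M$ with
probability $b(x)/(a(x)+b(x))\leq\e$. As there are only finitely many orders,
finite additivity shows that the expectation of $\nu(M)$ is at most $\e$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{t2}.}
A nonzero function $v\geq0$ on a finite subgraph becomes a mean after
normalization. So it suffices to find, for each $\e>0$, a family as in Lemma
\ref{l31}. We use the same sets as \cite{ET}. Let $S\ni e$ be a finite
symmetric generating set, and let $G$ be the Cayley graph joining $x$ to $sx$
for $s\in S\setminus\{e\}$.

If $\Gamma$ is amenable, Proposition \ref{p22} with $w=1$ gives a finite set
$F$ with $|SF|<(1+\e)|F|$. For the family $\{Fg\}_{g\in\Gamma}$ we have
$a=|F|$ and $b=|SF|-|F|<\e a$.

If $\Gamma$ has finite asymptotic dimension, there is a $k$ with the following
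property. For every $n$, the group is covered by $k$ families of sets of
uniformly bounded diameter, with distinct members of a family more than $2n$
apart. Choose $n\geq k/\e$, and take the $t$-neighborhoods of all these sets
for $t=0,\dots,n-1$. Their sizes are bounded. A vertex is within distance $n$
of at most one member of each family, so $n\leq a\leq kn$ and
$b\leq k\leq\e a$. \qed

\vskip 0.2in
For Theorem \ref{t3} we need to pass from finitely supported measures to
arbitrary means. The random separator used below appears in
\cite[Lemma 4.1]{E1} for finite graphs; see also \cite{E2} for fractional
partitions and colorings in the measured setting.

\begin{proposition}\label{p31}
Let $G$ be weighted hyperfinite and $\e>0$. Then there is a $K$ such that
every mean $\nu$ on $V$ admits a $K$-separator $M$ with $\nu(M)\leq\e$.
\end{proposition}

\begin{proof}
Put $\eta=\min\{1/4,\e/(2d)\}$ and $K=K_\eta$, and identify $V$ with a set of
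positive integers. The $K$-separators are the sets meeting every connected
set of $K+1$ vertices, so they form a closed subset of $\{0,1\}^V$. By weak
compactness there is a probability measure $P$ on them minimizing
$$\Phi(P)=\sum_{x\in V}2^{-x}(q(x)-\eta)_+^2,\qquad
\mbox{where } q(x)=P(x\in M)\,.$$
We claim that $q\leq\eta$. Otherwise $v(x):=2^{-x}(q(x)-\eta)_+$ satisfies
$\sum_x v(x)q(x)>\eta\,v(V)$. Apply weighted hyperfiniteness to $v$ on a large
finite induced subgraph, and delete all vertices outside this subgraph as
well. We obtain a $K$-separator $M_0$ with $v(M_0)<\sum_x v(x)q(x)$. Then the
right derivative of $\Phi((1-t)P+t\delta_{M_0})$ at $t=0$ is
$2\big(v(M_0)-\sum_x v(x)q(x)\big)<0$, contradicting minimality.

Each vertex lies in at most $B$ connected sets of size at most $K$, for some
constant $B$. For a nonempty set $C$ of this kind, let $p(C)$ be the
probability that $C$ is a component of $G\setminus M$. A vertex on the
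boundary of a component belongs to $M$, and it is on the boundary of at most
$d$ components. Hence
$$\sum_{C:\,x\in C}p(C)=1-q(x)\geq\frac34,\qquad
\sum_{C:\,x\in\partial C}p(C)\leq d\,q(x)\leq\frac{\e}{2}\,.$$
Take $\lfloor4Bp(C)\rfloor$ copies of each $C$. Then $2B\leq a\leq4B$ and
$b\leq2B\e$, so Lemma \ref{l31} applies.
\end{proof}

\section{The proof of Theorem \ref{t3}}
First we recall why the action is free. For $g\neq e$, the graph on $\Gamma$
joining $x$ to $gx$ has a proper $3$-coloring. Any ultrafilter $z$ contains a
color class $A$, while $gz$ contains the disjoint set $gA$. Thus $gz\neq z$,
and all stabilizers are trivial.

Let $G$ be the given left Cayley graph, with finite symmetric generating set
$S$. By Proposition \ref{p31}, for each $n$ there are an integer $k_n$ and a
$k_n$-separator $M_n$ with $\mu(M_n)\leq2^{-n}$. Join $z\in\beta\Gamma$ to
$sz$, $s\in S$, if neither point lies in $(M_n)_*$, and let $E_n$ be the
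relation of being in the same component of this graph. It is a countable
union of graphs of group elements restricted to clopen sets, so it is Borel.

The classes of $E_n$ have at most $k_n$ points. Suppose that the class of $z$
is larger. Exploring it one edge at a time, we find a connected set
$T\subseteq\Gamma$ of size $k_n+1$ such that $Tz$ avoids $(M_n)_*$. The sets
$t^{-1}(\Gamma\setminus M_n)$, $t\in T$, all belong to $z$, so they have a
common point $x$. Then $Tx$ is a connected set of size $k_n+1$ avoiding $M_n$,
which is impossible.

Hence $R_n:=\bigcap_{j\geq n}E_j$ is an increasing sequence of Borel
subrelations of the orbit relation, with finite classes. The set
$N=\limsup_n(M_n)_*$ is null by the Borel--Cantelli Lemma, and $\Gamma N$ is
null by quasi-invariance. If $z\notin\Gamma N$ and $s\in S$, then both $z$ and
$sz$ avoid $(M_j)_*$ for all large $j$, so $(z,sz)\in R_n$ for some $n$.
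Therefore $\bigcup_nR_n$ is the orbit relation outside $\Gamma N$. \qed

\end{document}
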